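\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ricci}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ball}{\mathcal{B}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{\normalsize\bf A SHORT PROOF OF THE GRAPHIC BERNSTEIN THEOREMS\\
IN PSEUDO-RIEMANNIAN PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Bernstein-type theorems of Li and Salavessa for
complete spacelike graphs with parallel mean curvature in a product
$(\Sigma_1\times\Sigma_2,g_1-g_2)$ satisfying $\Ric_1\geq0$ and $K_1\geq K_2$.
The differential inequality for the hyperbolic angle is obtained by computing
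the scalar curvature of the graph in two ways, and the global conclusions
follow by integrating it against a cut-off function. The proof needs no Codazzi
equation, no normal frame and no maximum principle. It also shows that the
boundedness assumption on $K_1$ and $K_2$ in the original theorem can be dropped.
\end{abstract}

\section{Introduction and main results}

Bernstein's theorem on entire minimal graphs in $\R^3$ has a Lorentzian
counterpart with no restriction on the dimension: every entire maximal spacelike
graph in $\R^{m+1}_1$ is a hyperplane. This is due to Calabi \cite{c} for
$m\leq4$ and to Cheng and Yau \cite{cy} in general, and Jost and Xin \cite{jx}
extended it to higher codimension. For curved ambient spaces, Albujer and
Al\'{\i}as \cite{aa} treated maximal surfaces in $\Sigma_1\times\R$, where
$\Sigma_1$ has nonnegative Gauss curvature. Li and Salavessa \cite{ls} then
obtained results for graphs with parallel mean curvature in any dimension and
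codimension. The purpose of this note is to give a simpler proof of their theorems.

Let $(\Sigma_1^m,g_1)$ and $(\Sigma_2^n,g_2)$ be connected Riemannian manifolds,
with sectional curvatures $K_i$ and Ricci tensors $\Ric_i$, and give
$N=\Sigma_1\times\Sigma_2$ the metric $\bar g=g_1-g_2$. Let $M\subset N$ be the
graph of a smooth map $f:\Sigma_1\to\Sigma_2$, and let
$\lambda_1^2\geq\dots\geq\lambda_m^2$ (with $\lambda_i\geq0$) be the eigenvalues of
$f^*g_2$ relative to $g_1$. We suppose that $M$ is \emph{spacelike}, that is,
$\lambda_1<1$. Its induced metric is $g=g_1-f^*g_2$, and its
\emph{hyperbolic angle} $\theta$ is given by
\[
\cosh\theta=\prod_i(1-\lambda_i^2)^{-1/2}.
\]
We write $B$ for the second fundamental form, $H=\tr_gB$ for the mean curvature,
and $\|df\|^2=\sum_i\lambda_i^2$. The graph is \emph{maximal} if $H=0$, and a
\emph{slice} if $f$ is constant. The map $f$ has \emph{rank $\geq s$ at infinity}
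if $\lambda_s^2\geq\delta$ outside a compact set, for some constant $\delta>0$.
An inequality between $K_1(p)$ and $K_2(f(p))$ refers to all pairs of two-planes
at $p$ and $f(p)$, and is void if $n=1$.

\begin{Theorem}\label{main}
Let $M$ be a complete spacelike graph with parallel mean curvature, and suppose
that $\Ric_1(p)\geq0$ and $K_1(p)\geq K_2(f(p))$ for all $p\in\Sigma_1$.\\[1mm]
$(i)$ If $\int_M\|df\|\,\|B\|<\infty$, in particular if $M$ is compact, then $M$ is
totally geodesic. If in addition $\Ric_1>0$ at one point, then $M$ is a slice.\\[1mm]
$(ii)$ If $\cosh\theta$ is bounded, then $M$ is maximal. Suppose in addition that
$M$ is non-compact and that, outside a compact set,
$K_1(p)-K_2(f(p))\geq\varepsilon$ (respectively $\Ric_1\geq\varepsilon$) for a
constant $\varepsilon>0$. Then $f$ does not have rank $\geq2$ (respectively
$\geq1$) at infinity.
\end{Theorem}

\noindent
This is Theorem 1 of \cite{ls}, except that part $(ii)$ is stated there under the
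further hypothesis that $K_1$ and $K_2$ are bounded. The other two main results
of \cite{ls} come out of the same computation. The first was proved there for $n=1$.

\begin{Proposition}\label{growth}
Let $\Sigma_1$ be complete with $\Ric_1\geq0$, and let $r$ be the $g_1$-distance
to a fixed point. A spacelike graph of any codimension with parallel mean
curvature and $\cosh\theta=o(r)$ as $r\to\infty$ is maximal.
\end{Proposition}

\noindent
For Euclidean factors this is due to Dong \cite{d}, who also observed that the
hyperboloid shows the growth condition to be sharp.

\begin{Theorem}\label{surface}
Let $m=2$, and let $M$ be a complete maximal spacelike graph with $K_1(p)\geq0$ and
$K_1(p)\geq K_2(f(p))$ for all $p$. Then $M$ is totally geodesic, and:\\[1mm]
$(i)$ if $K_1$ is positive somewhere, $M$ is a slice;\\
$(ii)$ if $\Sigma_1=\R^2$ and $\Sigma_2=\R^n$, $M$ is a plane;\\
$(iii)$ if $\Sigma_1$ is flat and $K_2<0$ at some point $f(p)$, the image of $f$
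is a point or a geodesic.
\end{Theorem}

The only proof of Theorem \ref{main} that we know of is the original one, which is
summarized in \cite{ls3} and whose main computation is repeated in \cite{ls2}. It
differentiates twice the pull-back of the volume form of $\Sigma_1$, uses the
Codazzi equation, and estimates the result in tangent and normal frames adapted
to $df$. Part $(ii)$ then requires a lower bound for the Ricci curvature of $M$,
the Omori--Yau principle, and a case distinction settled by the strong maximum
principle.

Our proof starts from the remark that the $\Sigma_1$-component of $B$ is the
difference of the Levi-Civita connections of $g_1$ and $g$. The scalar curvature of
$M$ can therefore be computed both from the Gauss equation and from the formula
for a change of connection. Comparing the two answers gives
$\Delta\ln\cosh\theta$ in a form whose sign is seen at once. Each part of the
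theorem then takes one integration by parts, and the only comparison theorem used
is volume doubling on $\Sigma_1$.

Several ingredients are borrowed. The choice of the function $\ln\cosh\theta$ and
the inequalities (\ref{key}) come from \cite{ls}, where they are obtained by the
method just described. The use of $1/\cosh\theta$ for surfaces follows
\cite{ch,aa,ls}. The identity (\ref{divW}) is due to Salavessa
\cite[Lemma 2.1]{s}. For $H=0$ the projection $M\to\Sigma_1$ is harmonic, and
(\ref{intrinsic}) is then a form of the formula of Chern and Goldberg \cite{cg} for
the ratio of volume elements. The cut-off arguments are the classical ones of
Gaffney \cite{g}, Yau \cite{y} and Caccioppoli. Apart from two standard facts,
recalled as Propositions \ref{BG} and \ref{Huber}, everything we use is proved below.

Section 2 contains the local computation. Theorem \ref{main} and Proposition
\ref{growth} are proved in section 3, and Theorem \ref{surface} in section 4.

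\section{Spacelike graphs and their scalar curvature}

We identify $M$ with $\Sigma_1$ through $F(p)=(p,f(p))$, so that one manifold
carries the two metrics $g$ and $g_1$. The symbols $\nabla$, $R$, $\dv$, $\Delta$,
$|\cdot|$, $dV$ and the scalar curvature $S$ refer to $g$, and an index $1$ refers to
$g_1$. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Delta=\dv\nabla$. For a normal vector $\nu$ we put $\|\nu\|^2=-\bar g(\nu,\nu)$.
Set $u=\ln\cosh\theta\geq0$. By the definition of $\theta$,
\begin{equation}\label{compare}
dV_1=e^u\,dV,\qquad 1-\lambda_1^2\geq e^{-2u},\qquad e^{-2u}g_1\leq g\leq g_1 .
\end{equation}
In particular $g_1$ is complete whenever $g$ is.

The Levi-Civita connection $\overline\nabla$ of $N$ is the product connection. If
$\pi_1$ denotes the projection onto $T\Sigma_1$, the first component of the Gauss
formula $\overline\nabla_XdF(Y)=dF(\nabla_XY)+B(X,Y)$ therefore reads
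\begin{equation}\label{A}
\nabla^1_XY=\nabla_XY+A(X,Y),\qquad\text{where }A=\pi_1B .
\end{equation}
The tensor $A$ is symmetric. We write $A_X$ for the endomorphism $A(X,\cdot)$ and,
given a $g$-orthonormal basis $e_k$, we put $A_k=A_{e_k}$ and
$W=\sum_kA(e_k,e_k)=\pi_1H$. By (\ref{A}), $\dv_1X=\dv X+\tr A_X$, while
$dV_1=e^udV$ gives $\dv_1X=\dv X+du(X)$. Hence
\begin{equation}\label{du}
du(X)=\tr A_X .
\end{equation}

\begin{Lemma}\label{algebra}
Every normal vector satisfies $|\pi_1\nu|\leq\lambda_1\|\nu\|$. In particular
$|A|\leq\lambda_1\|B\|$.
\end{Lemma}

\begin{proof}
A vector $\nu=(v,w)$ is normal exactly when $v=df^*w$, where $df^*$ is the adjoint
of $df$ for $g_1$ and $g_2$. The self-adjoint operator $T=df\circ df^*$ has its
eigenvalues in $[0,\lambda_1^2]\subset[0,1)$. Since $g_1(v,v)=g_2(Tw,w)$ and
$df(v)=Tw$,
\[
|v|^2=g_2\big(T(1-T)w,w\big)\leq\lambda_1^2\,g_2\big((1-T)w,w\big)
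=\lambda_1^2\|\nu\|^2. \qedhere
\]
\end{proof}

At a point $p$, take a $g_1$-orthonormal basis $a_i$ of eigenvectors of $f^*g_2$,
and set $e_i=(1-\lambda_i^2)^{-1/2}a_i$ and $\mu_i=\lambda_i^2/(1-\lambda_i^2)$. The
$e_i$ are $g$-orthonormal, and
\[
g_1(e_i,e_j)=(1+\mu_i)\delta_{ij},\qquad g_2(df(e_i),df(e_j))=\mu_i\delta_{ij}.
\]
For $i\neq j$, let $K^1_{ij}$ and $K^2_{ij}$ be the sectional curvatures of
$\Sigma_1$ on $a_i\wedge a_j$ and of $\Sigma_2$ on $df(a_i)\wedge df(a_j)$, with
$K^2_{ij}=0$ if $\mu_i\mu_j=0$. Put
\begin{equation}\label{Q}
Q=\sum_i\mu_i\,\Ric_1(a_i,a_i)+\sum_{i\neq j}\mu_i\mu_j\,(K^1_{ij}-K^2_{ij}).
\end{equation}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{surface}, every term of
$Q$ is nonnegative.

\begin{Lemma}\label{identity}
If $M$ has parallel mean curvature, then
\begin{align}
\dv_1W&=\|H\|^2,\label{divW}\\
\Delta u&=\|B\|^2-\sum_k\tr(A_k^2)+Q.\label{laplace}
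\end{align}
\end{Lemma}

\begin{proof}
As $H$ is parallel, $\overline\nabla_XH$ is tangent to $M$. Its first component is
$\nabla^1_XW$, so it equals $dF(\nabla^1_XW)$. Computing the trace of $\nabla^1W$ in
the basis $e_k$, we get
\[
\dv_1W=\sum_k\bar g\big(\overline\nabla_{e_k}H,dF(e_k)\big)=-\bar g(H,H)=\|H\|^2 .
\]

We now compute $S$ twice. By the Gauss equation, the normal bundle being negative
definite,
\begin{align}
S&=\|B\|^2-\|H\|^2+\sum_{i\neq j}\big[(1+\mu_i)(1+\mu_j)K^1_{ij}
-\mu_i\mu_jK^2_{ij}\big]\nonumber\\
&=\|B\|^2-\|H\|^2+\tr_g\Ric_1+Q,\label{gauss}
\end{align}
where we used $\Ric_1(a_i,a_i)=\sum_{j\neq i}K^1_{ij}$ and
$\tr_g\Ric_1=\sum_{i\neq j}(1+\mu_j)K^1_{ij}$. On the other hand, the curvature of
the connection $\nabla^1=\nabla+A$ is
\[
R_1(X,Y)Z=R(X,Y)Z+(\nabla_XA)(Y,Z)-(\nabla_YA)(X,Z)+A_XA_YZ-A_YA_XZ .
\]
Put $Y=Z=e_k$, sum over $k$, and take the trace in $X$. By (\ref{du}) and the
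symmetry of $A$, the five terms on the right give, in this order,
\begin{equation}\label{intrinsic}
\tr_g\Ric_1=S+\dv W-\Delta u+du(W)-\sum_k\tr(A_k^2).
\end{equation}
Here $\dv W+du(W)=\dv_1W=\|H\|^2$. Substituting (\ref{gauss}) into
(\ref{intrinsic}) gives (\ref{laplace}).
\end{proof}

By the Cauchy--Schwarz inequality, $\tr(A_k^2)\leq|A_k|^2$ and
$(\tr A_k)^2\leq m|A_k|^2$. Thus (\ref{laplace}), (\ref{du}) and Lemma \ref{algebra}
yield
\begin{equation}\label{key}
\Delta u\geq(1-\lambda_1^2)\|B\|^2+Q,\qquad |\nabla u|\leq\sqrt m\,\lambda_1\|B\| .
\end{equation}

\section{Proofs of Theorem \ref{main} and Proposition \ref{growth}}

We recall the Bishop--Gromov inequality in the following form.

\begin{Proposition}[see \cite{p}]\label{BG}
On a complete $m$-dimensional Riemannian manifold with nonnegative Ricci curvature,
geodesic balls satisfy $\Vol(\ball_{2r}(p))\leq2^m\,\Vol(\ball_r(p))$ for all $p$ and
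all $r>0$.
\end{Proposition}

\noindent
The \emph{cut-off function} of a ball $\ball_r(p)$ of a complete metric is
$\eta=\max\{0,\min\{1,2-d(p,\cdot)/r\}\}$. It has compact support, equals $1$ on
$\ball_r(p)$, vanishes outside $\ball_{2r}(p)$, and is $(1/r)$-Lipschitz for that
metric.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Since $Q\geq0$, (\ref{key}) shows that
$\Delta u\geq0$.

$(i)$ Let $\eta$ be the cut-off function of a $g$-ball $\ball_r$ with fixed centre.
By (\ref{key}) and $\lambda_1\leq\|df\|$,
\[
\int_{\ball_r}\Delta u\,dV\leq\int_M\eta\,\Delta u\,dV
=-\int_M g(\nabla\eta,\nabla u)\,dV
\leq\frac{\sqrt m}{r}\int_M\|df\|\,\|B\|\,dV .
\]
Letting $r\to\infty$ gives $\Delta u\equiv0$. By (\ref{key}), $B=0$, $Q=0$ and $u$ is
constant. If $\Ric_1(p)>0$, then $Q(p)=0$ forces all $\mu_i(p)$ to vanish, so
$u(p)=0$. Hence $u\equiv0$ and $f$ is constant.

$(ii)$ Suppose $\cosh\theta\leq c$. By (\ref{compare}) and (\ref{key}),
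$\|B\|^2\leq c^2\Delta u$ and $|\nabla u|^2\leq mc^2\Delta u$. Let $\eta$ be the
cut-off function of an arbitrary $g_1$-ball $\ball_r(p)$. Then
\[
\int_M\eta^2\Delta u\,dV=-2\int_M\eta\,g(\nabla\eta,\nabla u)\,dV
\leq\frac12\int_M\eta^2\Delta u\,dV+2mc^2\int_M|\nabla\eta|^2\,dV .
\]
By (\ref{compare}), $|\nabla\eta|\leq c/r$ and $c^{-1}dV_1\leq dV\leq dV_1$. Therefore
\[
c^{-1}\,\Vol_1(\ball_r(p))\inf_{\ball_r(p)}\Delta u
\leq\int_M\eta^2\Delta u\,dV\leq\frac{4mc^4}{r^2}\,\Vol_1(\ball_{2r}(p)),
\]
and Proposition \ref{BG}, applied to $g_1$, gives
\begin{equation}\label{small}
\inf_{\ball_r(p)}\Delta u\leq\frac{2^{m+2}mc^5}{r^2}
\qquad\text{for all $p\in\Sigma_1$ and $r>0$.}
\end{equation}
Now $\|H\|$ is constant and $\|H\|^2\leq m\|B\|^2\leq mc^2\Delta u$, so $H=0$.

If $M$ is non-compact, the complement of any compact set contains $g_1$-balls of
arbitrarily large radius. By (\ref{small}) and $Q\leq\Delta u$, the function $Q$
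has no positive lower bound on such a complement. But at a point where
$K_1-K_2\geq\varepsilon$ and $\lambda_2^2\geq\delta>0$, we have
$Q\geq\varepsilon\mu_1\mu_2\geq\varepsilon\delta^2$. Likewise, where
$\Ric_1\geq\varepsilon$ and $\lambda_1^2\geq\delta$, we have $Q\geq\varepsilon\delta$.
So neither pair of conditions can hold everywhere outside a compact set.
\qed

\medskip\noindent
{\bf Proof of Proposition \ref{growth}.} By (\ref{compare}) and Lemma \ref{algebra},
$|W|_1\leq\cosh\theta\,\|H\|$. Let $\eta$ be the cut-off function of the $g_1$-ball
$\ball_r$ centred at the fixed point. Since $\|H\|$ is constant, (\ref{divW}) gives
\[
\|H\|^2\,\Vol_1(\ball_r)\leq-\int_{\Sigma_1}d\eta(W)\,dV_1
\leq\frac{\|H\|}{r}\,\Vol_1(\ball_{2r})\sup_{\ball_{2r}}\cosh\theta .
\]
By Proposition \ref{BG}, $\|H\|\leq2^mr^{-1}\sup_{\ball_{2r}}\cosh\theta$, which tends
to zero as $r\to\infty$.
\qed

\section{The case of surfaces}

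Here we use the parabolicity of surfaces of nonnegative curvature.

\begin{Proposition}[\cite{h}]\label{Huber}
On a complete connected surface with nonnegative Gauss curvature, every positive
superharmonic function is constant.
\end{Proposition}

\noindent
{\bf Proof of Theorem \ref{surface}.} Since $H=0$, we can write
$A(e_1,e_1)=-A(e_2,e_2)=x_1e_1+x_2e_2$ and $A(e_1,e_2)=y_1e_1+y_2e_2$, so that
\[
A_1=\begin{pmatrix}x_1&y_1\\ x_2&y_2\end{pmatrix},\qquad
A_2=\begin{pmatrix}y_1&-x_1\\ y_2&-x_2\end{pmatrix}.
\]
Then $\sum_k\tr(A_k^2)=(x_1-y_2)^2+(y_1+x_2)^2$ and, by (\ref{du}),
$|\nabla u|^2=(x_1+y_2)^2+(y_1-x_2)^2$. These two quantities add up to $|A|^2$.
Hence (\ref{laplace}) and Lemma \ref{algebra} give
\[
-e^u\Delta e^{-u}=\Delta u-|\nabla u|^2=\|B\|^2-|A|^2+Q
\geq(1-\lambda_1^2)\|B\|^2+Q\geq0 .
\]
By (\ref{gauss}), $S\geq0$. Proposition \ref{Huber} shows that $e^{-u}$ is constant,
and therefore $B=0$ and $Q=0$.

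It follows from (\ref{A}) that $\nabla^1=\nabla$. So $F$ takes geodesics of $\Sigma_1$
to geodesics of $N$, that is,
\[
f(\exp_pX)=\exp_{f(p)}\big(df_p(X)\big)\qquad\text{for all }X\in T_p\Sigma_1 ,
\]
and $\exp_p$ is onto because $\Sigma_1$ is complete. In case $(i)$, at a point $p$
with $K_1(p)>0$ the equation $Q(p)=0$ gives $df_p=0$, so $f$ is constant. In case
$(ii)$ the displayed formula says that $f$ is affine. In case $(iii)$, $Q(p)=0$ gives
$\mu_1(p)\mu_2(p)=0$. Thus $df_p$ has rank at most one, and the image of $f$ is a
point or a geodesic.
\qed

\end{document}
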